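\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ve}{\varepsilon}

\title{Injectivity radius and properness of surfaces\\ with bounded mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider complete surfaces $\Sigma$ with mean curvature at most $H$, immersed in complete manifolds $N$ of any dimension with sectional curvature at most $b$. For all $H\geq0$ and $b\in\R$ we find the largest constant $\iota(b,H)$ with the following property: if the upper limit of the injectivity radius along an annular end of $\Sigma$ is less than $\iota(b,H)$, then far out on that end the injectivity radius of $N$ is at most that of $\Sigma$. In particular, an annular end whose injectivity radius tends to zero is proper. This extends a theorem of Meeks and Ramos, which covers $\dim N=3$ and $H^2+b\leq0$. The constant is realized by tubes about geodesics when $b\leq0$, and is approached by degenerating Delaunay surfaces when $b>0$.
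\end{abstract}

\section{Introduction.}

A complete minimal surface of finite topology in $\R^3$ can fail to be proper, as Nadirashvili's bounded disk~\cite{nad} shows. Embedded ones are proper by Colding and Minicozzi~\cite{cm}, and Meeks and Tinaglia~\cite{mt} obtained the same conclusion for constant mean curvature. The injectivity radius of the surface plays a central role in this circle of results; see Meeks and Rosenberg~\cite{mros} and Meeks and P\'erez~\cite{mp}.

For surfaces that are only immersed, Meeks and Ramos~\cite[Theorem~1.2]{mr} discovered that decay of the injectivity radius forces properness. They work in a $3$-manifold of curvature at most $-a^2\leq0$ and assume that the absolute mean curvature is at most $a$. These hypotheses make the Gaussian curvature nonpositive, and they give the linear isoperimetric inequality on which the proof rests. That inequality is false once the mean curvature may exceed $a$~\cite[Remark~2.3]{mr}.

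Here we allow arbitrary upper bounds for the two curvatures, in any dimension, and we determine the optimal form that the theorem then takes. All manifolds are smooth and connected. We write $I_M$ for the injectivity radius function of a complete manifold $M$ and $\Inj(M)$ for its infimum. The simply connected space form of dimension $n$ and curvature $b$ is $\M^n_b$. The mean curvature vector $\vec H$ of a surface is half the trace of its second fundamental form.

\begin{definition}
An end $e$ of a complete surface $\Sigma$ is \emph{annular} if it has a representative $E$ homeomorphic to $\mathbb S^1\times[0,\infty)$. We denote by $\overline I(e)$ and $\underline I(e)$ the upper and lower limits of $I_\Sigma(p)$ as $p$ diverges in $E$.
\end{definition}

Given $b\in\R$ and $H\geq0$, put $k=\sqrt{H^2+b}$ when $H^2+b>0$, and define
\begin{equation}\label{iota}
\iota(b,H)=
\begin{cases}
\infty & \text{if } H^2+b\leq0,\\[3pt]
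\dfrac{\pi}{\sqrt{2k(H+k)}} & \text{if } H^2+b>0 \text{ and } b\leq0,\\[10pt]
\dfrac{\pi}{2k} & \text{if } b>0.
\end{cases}
\end{equation}
Observe that $\iota(b,H)\leq\pi/(2k)$ whenever $H^2+b>0$.

\begin{theorem}\label{main}
Let $N$ be a complete Riemannian manifold of any dimension with sectional curvature $K_N\leq b$, where $b\in\R$. Let $\varphi\colon\Sigma\to N$ be an isometric immersion of a complete surface with $|\vec H|\leq H$, and let $e$ be an annular end of $\Sigma$ with annular representative $E$. If $\overline I(e)<\iota(b,H)$, then
\begin{equation}\label{compare}
I_N(\varphi(p))\leq I_\Sigma(p)\quad\text{for all $p\in E$ outside a compact set.}
\end{equation}
Moreover:
\begin{enumerate}[A.]
\item If $b\leq0$ and $N$ is simply connected, then $\overline I(e)\geq\iota(b,H)$.
\item In all cases, $\overline I(e)\geq\min\{\iota(b,H),\Inj(N)\}$.
\item If $b\leq0$ and $\overline I(e)<\iota(b,H)$, then $\varphi_*\colon\pi_1(E)\to\pi_1(N)$ is injective.
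\item If $\overline I(e)=0$, then $\varphi|_E$ is proper.
\end{enumerate}
\end{theorem}

When $b=-a^2$ and $H=a$, we have $\iota=\infty$ and $K_\Sigma\leq0$, and then $\underline I(e)=\overline I(e)$ by~\cite[Lemma~5.1]{mr}. Items A--D thus reduce to the corresponding items of~\cite[Theorem~1.2]{mr}, now in every codimension. That theorem also contains a total curvature formula. It is an intrinsic consequence of $K_\Sigma\leq0$ and the boundedness of $I_\Sigma$, so it carries over unchanged to every codimension.

Our second result says that $\iota(b,H)$ is optimal for every pair $(b,H)$.

\begin{theorem}\label{sharp}
Suppose that $H^2+b>0$.
\begin{enumerate}
\item If $b\leq0$, then $\M^3_b$ contains a complete annulus of constant mean curvature $H$ with $I_\Sigma\equiv\iota(b,H)$.
\item If $b>0$, then for each $\ve>0$ there is a complete annulus immersed in $\M^3_b$ with constant mean curvature $H$ and $I_\Sigma\leq\iota(b,H)+\ve$.
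\end{enumerate}
Consequently, Theorem~\ref{main} fails if $\iota(b,H)$ is replaced by any larger constant.
\end{theorem}

Since every end of a surface of finite topology is annular, Theorem~\ref{main} has the following consequence.

\begin{corollary}
Let $\Sigma$ be a complete noncompact surface of finite topology.
\begin{enumerate}
\item If $I_\Sigma$ tends to zero at infinity, then every isometric immersion of $\Sigma$ with bounded mean curvature, into a complete manifold with sectional curvature bounded above, is proper.
\item If $\Sigma$ is isometrically immersed in $\R^n$ with $|\vec H|\leq1$, then $\overline I(e)\geq\pi/2$ for each end $e$. The round cylinder gives equality.
\end{enumerate}
\end{corollary}

Remarks~\ref{lower} and~\ref{topology} show that Theorem~\ref{main} becomes false if $\overline I$ is replaced by $\underline I$, or if the end is not required to be annular. We do not classify the cases of equality.

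The proof uses no area estimates. We show that the function $I_\Sigma$ is smooth on a thin annulus, and that it is strictly convex along its gradient lines where its gradient is small, provided that the shortest loops close up when lifted to the tangent spaces of $N$. By the Gauss equation, this convexity is a lower bound for a Schr\"odinger operator on a loop whose potential is quadratic in the curvature of the loop.

Operators of this kind were studied by Exner, Harrell and Loss~\cite{ehl}, and our Euclidean estimate is a variant of their Theorem~4(a). The complex substitution in Proposition~\ref{index} is familiar from the ovals problem of Benguria and Loss~\cite{bl}; we do not use its recent solution by Suragan~\cite{sur}. The sharp constant for $b<0$ needs a further inequality of Fenchel type, Theorem~\ref{fenchel}, which we have not found in the literature.

That inequality is the subject of Section~\ref{secF}. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{secM} and~\ref{secS}, and the Appendix supplies the intrinsic facts about thin annuli.

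\section{A Fenchel inequality under an upper curvature bound.}\label{secF}

We rely on three classical results.
\begin{enumerate}[(F1)]
\item A compact Riemannian manifold with curvature at most $b$ and locally convex boundary, possibly with corners, either is CAT$(b)$ in its length metric or contains a simple closed geodesic~\cite[II.1A.6 and II.4.16]{bh}.
\item (Reshetnyak~\cite{res}.) Let $c$ be a closed rectifiable curve in a CAT$(b)$ space, of length less than $2\pi/\sqrt b$ if $b>0$. Then there are a compact convex set $D\subset\M^2_b$, possibly a segment, and a $1$-Lipschitz map from $D$ to the space that sends the boundary curve of $D$ to $c$ and preserves its arc length.
\item A disk in $\M^2_b$ of area $\cA$ and perimeter $L$ satisfies $L^2\geq4\pi\cA-b\cA^2$.
\end{enumerate}

Put $\ell_b=\pi/\sqrt b$ if $b>0$, and $\ell_b=\infty$ otherwise. For $0<\ell<\ell_b$, let $h=h(\ell)>0$ be the solution of $2\iota(b,h)=\ell$, and define $\mu=\mu(\ell)\geq0$ by
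\begin{equation}\label{mu}
\mu^2=\pi^2/\ell^2-h^2-b.
\end{equation}
If $b\geq0$, then $h=\sqrt{\pi^2/\ell^2-b}$ and $\mu=0$. If $b=-1$ and we write $\ell=2\pi\sinh r$, then
\begin{equation}\label{hyp}
h=\coth 2r,\qquad \mu=\frac1{2\cosh r}.
\end{equation}
Other negative values of $b$ follow by scaling. In every case $h$ is continuous and strictly decreasing, $\ell h(\ell)\to\pi$ as $\ell\to0$, and $h(\ell)>H$ whenever $\ell<2\iota(b,H)$. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{fenchel}
Let $X$ be a compact Riemannian manifold with boundary that is CAT$(b)$. Let $c$ be a smooth unit speed curve in the interior of $X$, defined on $[0,\ell]$, with $c(0)=c(\ell)$ and $\ell<\ell_b$. Denote its curvature by $\kappa$, and let $\vartheta\in[0,\pi]$ be the angle between $c'(0)$ and $c'(\ell)$. Then
\begin{equation}\label{fen}
\int_0^\ell\sqrt{(\kappa-h)_+^2+\mu^2}\;ds\geq\pi-\vartheta .
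\end{equation}
\end{theorem}

\begin{proof}
We may assume $\vartheta<\pi$. Round the corner of $c$ along arcs whose lengths tend to $0$ and whose total curvatures tend to $\vartheta$. The integrand is at most $\kappa+\mu$, and $h,\mu$ depend continuously on $\ell$. It therefore suffices to treat smooth closed curves, with $\vartheta=0$.

The next claim is a known consequence of (F2); compare Alexander and Bishop~\cite{ab} and Ghomi~\cite{gho}.

\begin{claim}\label{major}
There is a closed convex unit speed curve $\tilde c\colon[0,\ell]\to\M^2_b$ of class $C^{1,1}$ whose curvature satisfies $0\leq\tilde\kappa\leq\kappa$ almost everywhere.
\end{claim}

\begin{proof}[Proof of Claim~\ref{major}]
Let $\tilde c$ be the boundary curve given by (F2). Uniformly in $s$,
\begin{equation}\label{chord}
d\big(\tilde c(s-\ve),\tilde c(s+\ve)\big)\geq d\big(c(s-\ve),c(s+\ve)\big)=2\ve-\tfrac13\kappa(s)^2\ve^3+o(\ve^3).
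\end{equation}
Let $v_\pm$ represent $\tilde c(s\pm\ve)$ in normal coordinates centered at $\tilde c(s)$. Then $|v_\pm|\leq\ve$ and $|v_+-v_-|\geq2\ve-O(\ve^3)$, so the parallelogram law gives $|v_++v_-|=O(\ve^2)$. This uniform bound on second differences shows that $\tilde c$ is $C^{1,1}$. Wherever $\tilde c'$ is differentiable, the left side of~\eqref{chord} equals $2\ve-\frac13\tilde\kappa(s)^2\ve^3+o(\ve^3)$. Hence $\tilde\kappa(s)\leq\kappa(s)$ there.
\end{proof}

The integrand in~\eqref{fen} is nondecreasing in $\kappa$, so we may replace $c$ by $\tilde c$. If $\cA$ is the area that it encloses, the Gauss--Bonnet formula gives $\int\kappa=2\pi-b\cA$.

Suppose first that $b\geq0$. We have $b\ell^2=\pi^2-h^2\ell^2$ and $h\ell\leq\pi$, so (F3) yields
\[
\Big(\int\kappa\Big)^2\geq4\pi^2-b\ell^2=3\pi^2+h^2\ell^2\geq(\pi+h\ell)^2 .
\]
Thus $\int(\kappa-h)_+\geq\pi$, which is~\eqref{fen}.

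Now suppose that $b<0$, and scale so that $b=-1$. Write $\ell=2\pi\sinh r$, and put
\[
S=\sinh r,\qquad C=\cosh r,\qquad u=\kappa-\coth r .
\]
Let $n$ be the inward unit normal of $c$, and consider the closed Lipschitz curve $c_r=\exp(rn)$, which need not be simple. Its speed is $|C-\kappa S|$, so its length is $L=S\int|u|$. Its signed area $\cA_r$ is the integral over $c_r$ of a primitive of the area form. By Stokes' theorem,
\[
\cA_r=\cA-\int_0^\ell\!\!\int_0^r(\cosh t-\kappa\sinh t)\,dt\,ds
=C\int\kappa-2\pi-\ell S=C\int u .
\]
Apply (F2) to $c_r$. By Stokes' theorem again, $|\cA_r|$ is at most the area of the majorizing convex set, which has perimeter $L$. Hence (F3) gives $L^2\geq4\pi|\cA_r|+\cA_r^2$.

Let $P_\pm\geq0$ be the integrals of the positive and negative parts of $u$. Since $C\geq S$, the last inequality implies
\[
S^2(P_++P_-)^2\geq4\pi C(P_--P_+)+S^2(P_+-P_-)^2 ,
\]
that is,
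\begin{equation}\label{PP}
\pi C(P_--P_+)\leq S^2P_+P_- .
\end{equation}
This can be rewritten as $P_+\geq\pi CP_-/(\pi C+S^2P_-)$, where the right side increases with $P_-$. So~\eqref{PP} remains true when $u$ is replaced by any larger function. We replace it by $w=\max\{\kappa,h\}-\coth r$. Using $4P_+P_-\leq(P_++P_-)^2$, we obtain
\begin{equation}\label{w}
-4\pi C\int w\leq S^2\Big(\int|w|\Big)^2 .
\end{equation}

By~\eqref{hyp}, $(\kappa-h)_+=w+1/(2SC)$, and therefore
\[
(\kappa-h)_+^2+\mu^2=\Big(\frac1{2S}+\frac wC\Big)^2+\frac{S^2}{C^2}\,w^2 .
\]
Minkowski's inequality and~\eqref{w} now give
\[
\Big(\int\sqrt{(\kappa-h)_+^2+\mu^2}\Big)^2
\geq\Big(\pi+\frac1C\int w\Big)^2+\frac{S^2}{C^2}\Big(\int|w|\Big)^2
\geq\pi^2+\frac{S^2}{2C^2}\Big(\int|w|\Big)^2\geq\pi^2 .\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{secM}

In this section $\varphi\colon\Sigma\to N$ is as in Theorem~\ref{main}, and we fix $\delta$ with $0<\delta<\iota(b,H)$. Note that $2\delta<\ell_b$.

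Let $\alpha$ be the second fundamental form of $\varphi$. Take an orthonormal tangent frame $e_1,e_2$ and put $\kappa=|\alpha(e_1,e_1)|$. Since $\alpha(e_2,e_2)=2\vec H-\alpha(e_1,e_1)$, the Gauss equation gives
\begin{equation}\label{gauss}
K_\Sigma\leq b+2H\kappa-\kappa^2=H^2+b-(\kappa-H)^2 .
\end{equation}
If $e_1$ is tangent to a geodesic $\gamma$ of $\Sigma$, then $\kappa$ is the curvature of $\varphi\circ\gamma$ in $N$.

Let $\gamma\colon[0,\ell]\to\Sigma$ be a unit speed geodesic loop based at $p$, with $\ell\leq2\delta$, and put $q=\varphi(p)$. The map $\exp_q$ is a local diffeomorphism on the open ball of radius $\ell_b$. By the Gauss lemma, $\varphi\circ\gamma$ lifts uniquely to a curve $c$ in that ball with $c(0)=0$, and $|c|$ is $1$-Lipschitz. We say that $\gamma$ \emph{closes} if $c(\ell)=0$.

If $\gamma$ does not close, then $t\mapsto\exp_q(t\,c(\ell))$, $0\leq t\leq1$, is a nonconstant geodesic loop in $N$. Hence
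\begin{equation}\label{open}
2I_N(q)\leq|c(\ell)|\leq\ell .
\end{equation}
The vector $c(\ell)$ varies continuously with the loop, and $I_N$ is positive and continuous. It follows that closing is both an open and a closed condition in a continuous family of such loops.

\begin{proposition}\label{index}
There is $\beta=\beta(b,H,\delta)\in(0,\pi)$ with the following property. Let $\gamma$ be a geodesic loop in $\Sigma$ of length $\ell\leq2\delta$ that closes, and let $\vartheta$ be the angle between $\gamma'(0)$ and $\gamma'(\ell)$. Then every smooth real function $\phi$ with $\phi(0)=\phi(\ell)=1$ satisfies
\begin{equation}\label{Q}
\int_0^\ell\big(\phi'^2-K_\Sigma\,\phi^2\big)\,ds\geq\frac{2\beta}{\ell}\cdot\frac{\cos\vartheta+\cos\beta}{\sin\beta}.
\end{equation}
\end{proposition}

\begin{proof}
The closed lift $c$ satisfies $|c|\leq\ell/2<\ell_b/2$. Let $X\subset T_qN$ be a closed ball about $0$ with radius strictly between $\ell/2$ and $\ell_b/2$, carrying the metric pulled back by $\exp_q$. By Hessian comparison, the function $|v|^2$ is strictly convex on $X$. So $X$ has convex boundary and no closed geodesic, and it is CAT$(b)$ by (F1). Theorem~\ref{fenchel} gives
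\[
\int_0^\ell U\,ds\geq\pi-\vartheta,\qquad\text{where } U=\sqrt{(\kappa-h)_+^2+\mu^2}.
\]

The function $\ell^2(h(\ell)^2-H^2)$ is positive and continuous on $(0,2\delta]$, and it tends to $\pi^2$ as $\ell\to0$. We can therefore choose $\beta\in(0,\pi)$ so that it is at least $\pi^2-\beta^2$ on that interval. Put $\omega=\beta/\ell$. From~\eqref{gauss}, \eqref{mu} and $h>H$ we get
\[
-K_\Sigma\geq(\kappa-h)_+^2-H^2-b=U^2-\frac{\pi^2}{\ell^2}+h^2-H^2\geq U^2-\omega^2
\]
along $\gamma$. Choose $\lambda\in[0,1]$ with $\lambda\int U=\pi-\vartheta$, and set
\[
Z(s)=\phi(s)\exp\Big(i\lambda\int_0^sU\Big).
\]
Then $Z(0)=1$ and $Z(\ell)=-e^{-i\vartheta}$, and the left side of~\eqref{Q} is at least $\int(|Z'|^2-\omega^2|Z|^2)$. Because $\omega\ell<\pi$, this integral is minimized, for the given end values, by
\[
\frac{Z(0)\sin\omega(\ell-s)+Z(\ell)\sin\omega s}{\sin\beta}.
\]
The minimum equals $2\omega(\cos\beta+\cos\vartheta)/\sin\beta$.
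\end{proof}

We next prove a local form of Theorem~\ref{main}.

\begin{proposition}\label{local}
There is $R=R(b,H,\delta)>\delta$ with the following property. Let $A\subset\Sigma$ be an open set homeomorphic to $\mathbb S^1\times\R$ on which $I_\Sigma\leq\delta$, and suppose that $B_\Sigma(p,R)\subset A$. Then the shortest geodesic loop at $p$ generates $\pi_1(A)$ and does not close. In particular, $I_N(\varphi(p))\leq I_\Sigma(p)$.
\end{proposition}

\begin{proof}
With $\beta$ as in Proposition~\ref{index}, define positive constants
\[
\vartheta_0=\frac{\pi-\beta}2,\qquad
\ve=2\sin\frac{\vartheta_0}2,\qquad
m=\frac\beta\delta\,\cos^2\frac{\vartheta_0}2\cdot\frac{\cos\vartheta_0+\cos\beta}{\sin\beta},\qquad
T=\frac\ve m+\frac{2\delta}\ve ,
\]
and let $R=T+3\delta$.

By~\eqref{gauss} and~\eqref{iota}, there is $k_0>0$ with $K_\Sigma\leq k_0^2$ and $\delta<\pi/(2k_0)$. Thus Lemma~\ref{thin} in the Appendix applies. On the ball $B=B_\Sigma(p,R-\delta)$, the function $f=2I_\Sigma$ is smooth, and $f(x)$ is the length of a unique shortest geodesic loop $\gamma_x$. This loop generates $\pi_1(A)$ and depends smoothly on $x$.

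Suppose that $\gamma_p$ closes. Since $B$ is connected, $\gamma_x$ closes for all $x\in B$.

\begin{claim}\label{hess}
Let $x\in B$ satisfy $|\nabla f(x)|\leq\ve$. If $\nabla f(x)\neq0$, then $\Hess f(v,v)\geq m$ for $v=\nabla f/|\nabla f|$. If $\nabla f(x)=0$, the same holds for some unit vector $v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{hess}]
Write $\gamma=\gamma_x$ and $\ell=f(x)$. The first variation formula gives
\[
\nabla f(x)=\gamma'(\ell)-\gamma'(0),\qquad |\nabla f(x)|=2\sin(\vartheta/2),
\]
so $\vartheta\leq\vartheta_0$. Orient $A$, and let $n$ be the rotation of $\gamma'$ by $\pi/2$. If $\nabla f(x)=0$, take $v=n(0)$. In both cases $v$ is orthogonal to $n(\ell)-n(0)$, and
\[
\langle v,n(0)\rangle=\langle v,n(\ell)\rangle=\pm\cos(\vartheta/2).
\]
Move the base point along the geodesic of $\Sigma$ with velocity $v$. The variation field of the loops equals $v$ at both ends. Its normal component is therefore $\pm\cos(\vartheta/2)\,\phi\,n$ with $\phi(0)=\phi(\ell)=1$. The second variation formula has no boundary terms, because the base point moves along a geodesic. Hence, by Proposition~\ref{index},
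\[
\Hess f(v,v)=\cos^2\frac\vartheta2\int_0^\ell\big(\phi'^2-K_\Sigma\,\phi^2\big)\,ds\geq m .\qedhere
\]
\end{proof}

By the claim, $f$ is not constant near $p$. Choose $x_0\in B_\Sigma(p,\delta)$ with $\nabla f(x_0)\neq0$. Let $x(s)$ be the integral curve of $v=\nabla f/|\nabla f|$ starting at $x_0$, and put $g(s)=|\nabla f(x(s))|$. Then $g'=\Hess f(v,v)$, so $g'\geq m$ whenever $g\leq\ve$. Consequently
\[
g(s)\geq\min\{g(0)+ms,\ \ve\}.
\]
For $s\leq T$ the curve stays in a compact subset of $B$ and away from the critical points of $f$, so it exists on $[0,T]$. But then
\[
f(x(T))>\int_0^Tg\,ds\geq\ve\Big(T-\frac\ve m\Big)=2\delta ,
\]
contrary to $I_\Sigma\leq\delta$. Thus $\gamma_p$ does not close, and~\eqref{open} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\overline I(e)<\iota(b,H)$, and choose $\delta$ strictly between these two numbers. Let $E'\subset E$ be an annular representative on which $I_\Sigma\leq\delta$, and let $A$ be its interior. Since $\Sigma$ is complete and $\partial E'$ is compact, $B_\Sigma(p,R)\subset A$ for all $p\in E$ outside a compact set. Proposition~\ref{local} now gives~\eqref{compare}.

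Item B follows at once. Item A is the special case in which $\Inj(N)=\infty$.

If $b\leq0$, then $\exp_{\varphi(p)}$ is the universal covering of $N$, so a loop that does not close is not contractible in $N$. By Proposition~\ref{local}, the generator of $\pi_1(E)$ has nontrivial image in $\pi_1(N)$. The latter group is torsion free by Cartan's theorem, which proves item C.

If $\overline I(e)=0$, then~\eqref{compare} shows that $I_N\circ\varphi$ tends to zero along $E$. As $I_N$ has a positive lower bound on each compact subset of $N$, item D follows.
\end{proof}

\section{Proof of Theorem~\ref{sharp}.}\label{secS}

We use the classical description of rotational surfaces~\cite{dd}. Let $\rho\colon\R\to(0,\infty)$ be smooth, with $1-b\rho^2-\rho'^2=G^2$ for a positive function $G$. Then the complete annulus with metric $ds^2+\rho(s)^2d\theta^2$ immerses isometrically in $\M^3_b$ as a rotational surface, with principal curvatures
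\[
\frac G\rho\qquad\text{and}\qquad-\frac{\rho''+b\rho}{G}.
\]

If $b\leq0$, take $\rho\equiv1/\sqrt{2k(H+k)}$. Then $G=(H+k)\rho$, and the principal curvatures are $H\pm k$. The surface is a tube about a geodesic. It is a flat cylinder with injectivity radius $\pi\rho=\iota(b,H)$, which proves item~1.

For any $b$ with $H^2+b>0$ and any small $c>0$, the Delaunay surface is given by
\begin{equation}\label{del}
\rho(s)^2=\frac{1-2Hc-\sqrt{(1-2Hc)^2-4k^2c^2}\,\cos2ks}{2k^2}.
\end{equation}
A direct computation gives $G=H\rho+c/\rho$, and the principal curvatures are $H\pm c/\rho^2$. The minimum $\rho_{\min}$ of $\rho$ is attained on the circles $s\in(\pi/k)\mathbb Z$, and it tends to $0$ with $c$.

Every point is within distance $\pi/(2k)$ of one of these circles. It is thus the base point of a noncontractible loop of length at most $\pi/k+2\pi\rho_{\min}$. Hence
\[
I_\Sigma\leq\frac\pi{2k}+\pi\rho_{\min},
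\]
which proves item~2.

Finally, $\Inj(\M^3_b)$ is infinite when $b\leq0$, and it equals $\pi/\sqrt b\geq2\iota(b,H)$ when $b>0$. So these surfaces violate~\eqref{compare} for any larger threshold. \qed

\subsection{Some remarks on the hypotheses.}

\begin{remark}\label{lower}
When $H^2+b>0$, the surfaces~\eqref{del} have $\underline I(e)\leq\pi\rho_{\min}$, which is arbitrarily small. Thus items A and B fail for the lower limit.

If $b\leq0<H^2+b$, item D fails for the lower limit as well. Choose $H_1\in(0,H)$ with $k_1^2=H_1^2+b>0$, and start with a Delaunay surface of mean curvature $H_1$ and small parameter $c$. Once in each period, $\rho$ increases through the interval $[1/(4k_1),1/(2k_1)]$ with $\rho'$ bounded away from zero. During each such passage with $s>0$, let $c=c(\rho)$ drop smoothly to half its value in the formula $G=H_1\rho+c/\rho$. The mean curvature there is $H_1+c'(\rho)/(2\rho)$, which lies in $[0,H]$ if $c$ is small.

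The resulting end has necks whose radii tend to zero, so $\underline I(e)=0$. Its projection to a compact quotient of $\M^3_b$ is not proper. Hence, for $b=-a^2$, the range $H\leq a$ of~\cite{mr} is exactly the range in which lower limits can be used.
\end{remark}

\begin{remark}\label{topology}
A nonflat triply periodic minimal surface in $\R^3$ has bounded injectivity radius function, and scaling makes the bound as small as we like. So~\eqref{compare} and items A and B fail for ends that are not annular, even when $b=H=0$.
\end{remark}

\section{Appendix.}

This appendix proves the intrinsic lemma used in Proposition~\ref{local}. We begin with a version of the inscribed disk theorem of Pestov and Ionin~\cite{pi}. Bavard~\cite{bav} proved closely related results for surfaces with curvature bounded above, and we include a proof of the form that we need.

\begin{lemma}\label{inradius}
Let $D$ be a compact Riemannian disk with $K\leq1$. Suppose that $\partial D$ is a geodesic polygon with interior angles in $(0,2\pi)$, at most one of which is less than $\pi$. Then some point of $D$ is at distance at least $\pi/2$ from $\partial D$.
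\end{lemma}

\begin{proof}
Suppose not. Call an inward unit vector at a boundary point a \emph{normal} if it makes an angle of at least $\pi/2$, measured in $D$, with both boundary directions. There is one normal at each smooth point, a fan of them at each corner of angle greater than $\pi$, and none at a corner of angle less than $\pi$. In their natural order along $\partial D$, the normals form a circle or an open interval.

Every shortest path from $\partial D$ to an interior point is a geodesic issuing from a normal. Conversely, each normal geodesic is such a shortest path for a time that is bounded below on compact sets of normals.

The map $(v,t)\mapsto\exp(tv)$ is locally injective for $0<t<\pi/2$. Indeed, by Sturm comparison its Jacobian has the same nonzero sign over all sides and fans. Where a side meets a fan, their images therefore lie on opposite sides of the common geodesic.

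Call two distinct normals a \emph{pair} if they issue shortest paths from $\partial D$ to the same interior point. Every normal $v$ belongs to a pair. To see this, let $t<\pi/2$ be the last time at which its geodesic is minimizing, and take a limit of shortest paths to $\exp((t+1/j)v)$ as $j\to\infty$. By local injectivity, the limit issues from a normal other than $v$.

Fix a compact arc $J$ of normals whose endpoints form a pair. By local injectivity, the pairs in $J$ do not accumulate on the diagonal, so they form a compact set. Choose a pair $v<v'$ in $J$ with the smallest parameter distance.

The two shortest paths of this pair separate the interior of $D$ into two components. One of them, $D'$, is entered by exactly those normals that lie strictly between $v$ and $v'$. Take such a normal $u$. No other shortest path from $\partial D$ can meet the two paths in the interior of $D$, except by ending at their common endpoint. So either $u$ forms a pair with $v$, or its last minimizing point lies in $D'$ and it forms a pair with another normal between $v$ and $v'$. Both cases contradict the choice of $v,v'$.
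\end{proof}

\begin{lemma}\label{thin}
Let $\Sigma$ be a complete surface with $K_\Sigma\leq k_0^2$, where $k_0>0$. Let $A\subset\Sigma$ be an open annulus on which $I_\Sigma\leq\delta<\pi/(2k_0)$, and let $A'$ be the open set of points $p$ with $\overline B_\Sigma(p,\delta)\subset A$. Then each $p\in A'$ is the base point of exactly one geodesic loop of length $2I_\Sigma(p)$, up to orientation. This loop generates $\pi_1(A)$ and depends smoothly on $p$. In particular, $I_\Sigma$ is smooth on $A'$.
\end{lemma}

\begin{proof}
Scale so that $k_0=1$. Geodesics of length less than $\pi$ then have no conjugate points. By Klingenberg's lemma~\cite[Chapter~13, Proposition~2.12]{doc}, a nearest cut point of $p\in A$ is joined to $p$ by exactly two minimizing geodesics, and they form a geodesic loop of length $2I_\Sigma(p)$. Every geodesic loop of this length at $p$ arises in this way; we call these loops \emph{shortest}. They are simple and lie in $\overline B_\Sigma(p,\delta)$, and two distinct ones meet only at $p$.

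\emph{Step 1: no relatively compact open disk $D_0\subset A$ contains a ball $B_\Sigma(x_0,\pi/2)$.} Otherwise, a shortest loop at $x_0$ lies in $D_0$. It bounds an open disk $D_1\subset D_0$ with $x_0\notin D_1$. By Lemma~\ref{inradius}, $D_1$ contains a ball $B_\Sigma(x_1,\pi/2)$. Repeating this gives nested disks $D_j\supset B_\Sigma(x_j,\pi/2)$ with $x_i\notin D_j$ for $i<j$. The points $x_j$ are then at mutual distance at least $\pi/2$, which is impossible in a compact set.

By Step 1 and Lemma~\ref{inradius}, a shortest loop at $p\in A'$ does not bound a disk in $A$. Being simple, it generates $\pi_1(A)$.

\emph{Step 2: uniqueness.} Suppose that there are two shortest loops at $p\in A'$. View $A$ as a sphere with two punctures. The two loops divide the sphere into two monogons and one bigon. Each monogon contains a puncture, so the bigon is a relatively compact open disk in $A$. Its intrinsic completion $D$ is a compact disk with two corners, joined by two geodesic sides of length less than $\pi$.

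If at most one of the angles is less than $\pi$, then Lemma~\ref{inradius} contradicts Step 1. Otherwise $D$ has locally convex boundary. It is not CAT$(1)$, since two distinct geodesics of length less than $\pi$ join its corners. By (F1) it contains a simple closed geodesic. Lemma~\ref{inradius}, applied to the disk bounded by this geodesic, again contradicts Step 1.

\emph{Step 3: smoothness.} The shortest loop at $p$ has no conjugate points. Apply the implicit function theorem to the equation $\exp_x(v)=x$. It extends this loop to a smooth family of geodesic loops based at the points $x$ near $p$, and the family is unique near the given loop. By Step 2 and the continuity of $I_\Sigma$, the shortest loops at $x$ converge to the one at $p$ as $x\to p$. Hence they belong to this family.
\end{proof}

\end{document}
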